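\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[a4paper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bgb}{\bar{\mathbf{g}}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\title{Rigidity of charging Kerr-Schild transformations in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study non-null Einstein-Maxwell(-Chern-Simons) fields in $n\ge5$ dimensions that arise from an Einstein background by a generalized Kerr-Schild transformation along a geodesic null vector $\bk$. For a potential proportional to $\bk$ we prove a theorem of Goldberg-Sachs type: $\bk$ is a Weyl aligned null direction (WAND) if and only if it is shearfree, and the solution is then a charged Taub-NUT or a charged Tangherlini-type spacetime. This removes both the optical constraint and the type I(a) condition from a recent classification by Srinivasan and Ortaggio. We then drop the assumption on the potential. For $n\ne6$, any aligned field forces a WAND with definite expansion tensor to be shearfree, and we find all the solutions. The twisting ones can carry an additional harmonic 2-form. Explicit shearing solutions show that the WAND condition, the definiteness and the restriction $n\neq6$ cannot be omitted.
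\end{abstract}

\section{Introduction}

\subsection{Background}

The Kerr-Newman solution \cite{Newman} can be reached from the Kerr metric \cite{Kerr} by an algebraic step. Calling the latter $\bgb$ and one of its principal null directions $\bk$, one sets
\begin{align}
 \bg&=\bgb-2H\,\bk\otimes\bk, \label{GKS}\\
 \mathbf{A}&=\alpha\bk, \label{pot}
\end{align}
and adjusts the scalars $H$ and $\alpha$. A relation \eqref{GKS} with $\bk$ null and $\bgb$ possibly curved is called a generalized Kerr-Schild (GKS) transformation. See \cite{Stephani} for four dimensions and \cite{Sri} for the general case.

For $n>4$ this recipe fails for rotating black holes. Myers and Perry \cite{MP} noticed the failure for a single spin, and Krtou\v{s} \cite{Krtous} met a similar obstruction for a family of test fields on Kerr-NUT-(A)dS spacetimes. For Kerr-Schild seeds, Ortaggio and Srinivasan \cite{OS} traced it to the shear of $\bk$.

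The closest earlier work is that of Srinivasan and Ortaggio \cite{SO}. They take an Einstein background, the potential \eqref{pot}, and a geodesic WAND $\bk$ \cite{Coley}. They also assume that the optical matrix $L$ of $\bk$ obeys the optical constraint \cite{OPPKS}
\begin{equation}
 LL^T\propto L+L^T . \label{OC}
\end{equation}
They show that a twisting $\bk$ must then be shearfree. They determine the twisting solutions under the further condition that the Weyl type is I(a), in which case the seeds are known from \cite{TC}. Three questions remain: whether \eqref{OC} is needed, whether there are solutions of strict type I, and what happens for potentials other than \eqref{pot}. On the last point, \cite{SO} gives one six-dimensional example.

We address all three questions. Our standing assumptions are the following.
\begin{enumerate}
 \item\label{a1} The metrics $\bg$ and $\bgb$ are related by \eqref{GKS}, with $\bk$ null and $n\ge5$.
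 \item\label{a2} The pair $(\bg,\bF)$ solves the Einstein-Maxwell equations, with an optional Chern-Simons (CS) term, and $\bF\neq0$. The background is Einstein with the same cosmological constant $\Lambda$.
 \item\label{a3} The field strength is aligned with $\bk$, that is, $k^aF_{ab}\propto k_b$.
\end{enumerate}
We call $\bF$ {\em null} where it has the form $\bk\wedge\mathbf f$ with $\mathbf f\perp\bk$, and {\em non-null} elsewhere. All statements are local, and normal forms hold near each point of an open dense subset.

\begin{remark}
These assumptions make $\bk$ geodesic (Section~\ref{s:not}). For the potential \eqref{pot}, assumption~\ref{a3} is equivalent to $\bk$ being geodesic. The setting therefore contains that of \cite{SO}.
\end{remark}

\subsection{Summary of results}

\begin{theorem}\label{main}
Let assumptions \ref{a1}--\ref{a3} hold, with $\bF$ non-null.
\begin{enumerate}[(A)]
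 \item If $\bF=d(\alpha\bk)$, the following are equivalent:
 \begin{enumerate}[(i)]
  \item $\bk$ is a WAND;
  \item $\bk$ is shearfree;
  \item $(\bg,\bF)$ is locally the charged Taub-NUT solution \eqref{TN}--\eqref{Pcond} or the static solution \eqref{RT}, in either case with $P=0$.
 \end{enumerate}
 \item Let $n\ne6$, and let $\bk$ be a WAND for which $L+L^T$ is definite. Then, with no assumption on the potential, $\bk$ is shearfree and $(\bg,\bF)$ is locally given by \eqref{TN}--\eqref{Pcond} or by \eqref{RT}. All of these are solutions.
\end{enumerate}
\end{theorem}

The proof and its consequences are arranged as follows.
\begin{enumerate}[a.]
 \item Section~\ref{s:shear} derives the vanishing of the {\em shear} from the field equations along one ray. The optical constraint turns out to be redundant in every branch of \cite{SO}, including the null ones. Rotating Kerr-NUT-(A)dS metrics cannot be charged along their principal directions by any aligned field.
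 \item Section~\ref{s:twist} treats a {\em twisting} $\bk$. The Maxwell equations force the type I(a), which settles the case left open in \cite{SO}. Part (B) extends the charged Taub-NUT metrics of \cite{MS,Awad} by a 2-form $P$ on the base. It is the counterpart for $n\ge8$ of the example in \cite{SO}.
 \item Section~\ref{s:RT} identifies the {\em twistfree} solutions with those of \cite{OPZ}.
 \item Section~\ref{s:ex} gives {\em shearing} solutions. One family has the potential \eqref{pot} and a twisting $\bk$ that is not a WAND, and exists for every $n\geq5$. Another has $n=6$ and a twisting WAND that violates \eqref{OC}.
\end{enumerate}
Two computations are deferred to the appendices. We do not integrate the null branch, nor classify the solutions to which the examples of Section~\ref{s:ex} belong. Non-geodesic $\bk$ are also outside our scope.

\section{Preliminaries and field equations}

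\subsection{Notation}\label{s:not}

We follow the conventions of \cite{SO}, put $N=n-2$, and absorb the (positive) gravitational coupling into $\bF$. The field equations are
\begin{equation}
 R_{ab}=\frac{2\Lambda}{N}g_{ab}+F_{ac}F_b{}^c-\frac{F_{cd}F^{cd}}{2N}g_{ab},\qquad d\bF=0,\qquad \nabla_aF^{ab}=\chi j^b .
\end{equation}
The current $j$ vanishes for even $n$ and is dual to $\bF\wedge\dots\wedge\bF$ for odd $n$.

We use a null frame $\mathbf m_{(0)}=\bk$, $\mathbf m_{(1)}=\bn$, $\mathbf m_{(i)}$, with $k^an_a=1$, and write $L_{ab}$ for the frame components of $k_{a;b}$. The $\mathbf m_{(i)}$ span the {\em screen}. The optical matrix $L=(L_{ij})$ is the same for $\bg$ and $\bgb$, and has symmetric part $S$ and antisymmetric part $A$. For matrices, $\langle M_1,M_2\rangle=\tr(M_1^TM_2)$ and $|M|^2=\langle M,M\rangle$, with no complex conjugation, and $M^\circ$ is the tracefree part. The twist scalar is $\omega=|A|$.

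Alignment means $F_{0i}=0$. We put $E=F_{01}$ and denote by $F$ the matrix $(F_{ij})$. Thus $\bF$ is null iff $E=0=F$.

The function $H$ cannot vanish on an open set, since the energy-momentum tensor would vanish there. By \cite[eq.~(33)]{Sri}, $R_{00}-\bar R_{00}=2HL_{i0}L_{i0}$. The left side is zero by our assumptions, so $\bk$ is geodesic. We take an affine parameter $r$, denote $\partial_r$ by a prime, and transport the frame parallelly. The Sachs equation \cite{OPPRicci} reads
\begin{equation}
 L'=-L^2-\mathcal R,\qquad \mathcal R_{ij}=\bar C_{0i0j},\qquad \tr\mathcal R=0 . \label{Sachs}
\end{equation}
The vector $\bk$ is a WAND of $\bgb$, or equivalently of $\bg$, iff $\mathcal R=0$. In that case $L$ is a rational function of $r$.

\subsection{Maxwell(-CS) equations}

On the screen $d\bk=-2A$. The screen part of $\mathcal L_{\bk}\bF=d(E\bk)$ and the contraction of the Maxwell equation with $k_b$ give, respectively,
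\begin{equation}
 F'+L^TF+FL=-2EA,\qquad E'+E\tr L=\langle A,F\rangle . \label{Max}
\end{equation}
The CS term does not contribute, because $k_bj^b$ is proportional to $F^{\wedge(N+1)/2}$, an $(N+1)$-form on the screen. For the potential \eqref{pot},
\begin{equation}
 E=\alpha',\qquad F=-2\alpha A,\qquad \alpha''+\alpha'\tr L+2\omega^2\alpha=0 . \label{Maxa}
\end{equation}

\subsection{Einstein equations}

Define
\[
 Z=H'+H\tr L,\qquad N\phi=E^2-\tfrac12|F|^2 .
\]
With the GKS Ricci tensor of \cite[Appendix~A]{SO}, the $(ij)$ and $(01)$ Einstein equations are
\begin{align}
 2H(\mathcal R+LL^T)-2ZS&=FF^T+\phi\mathbb 1, \label{ij}\\
 H''+H'\tr L+2\omega^2H&=E^2-\phi . \label{01}
\end{align}
Where $\tr L\neq0$, the trace of \eqref{ij} is
\begin{equation}
 H'+\Big(\tr L-\frac{|L|^2}{\tr L}\Big)H=-\frac{E^2+\frac12|F|^2}{2\tr L}. \label{trace}
\end{equation}

\begin{remark}\label{bianchi}
Where $\tr L\ne0$, equation \eqref{01} follows from all the other field equations. Indeed, if the only error in the Ricci equation is $x(k_an_b+n_ak_b)$, the error in the Einstein tensor is $-x$ times the screen projector. Contracting its divergence with $\bk$ gives $x\tr L=0$.
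\end{remark}

\section{Shearfree condition}\label{s:shear}

\subsection{Aligned potential}

In this subsection $\bF=d(\alpha\bk)$. We first record a consequence of \eqref{Maxa}, a version of which appears in \cite{OS}. If $\phi=0$ and $\alpha\omega\ne0$ on a segment of a ray, then $\alpha'=\pm\sqrt2\,\omega\alpha$, and substitution gives
\begin{equation}
 \omega'/\omega+\tr L=\mp2\sqrt2\,\omega . \label{Ric}
\end{equation}

\begin{lemma}\label{normal}
If $\bk$ is a WAND, then $L$ is normal and invertible wherever $H\ne0$ and $\bF$ is non-null.
\end{lemma}

\begin{proof}
We have $LL^T=S^2-A^2+[A,S]$ and $FF^T=-4\alpha^2A^2$. By cyclicity of the trace, $[A,S]$ is orthogonal to $\mathbb 1$, $S$, $S^2$ and $A^2$. Pairing \eqref{ij} with it leaves $2H|[A,S]|^2=0$. So $L$ is normal, and by \eqref{Sachs} it stays normal along the ray.

Suppose $L$ is singular. Its kernel is annihilated by $L^T$, $S$ and $A$, so \eqref{ij} gives $\phi=0$ along the ray. If $\omega=0$, then $E=0$ and $\bF$ is null. Hence $\omega\ne0$, and the square of \eqref{Ric} is an identity between rational functions of $r$.

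The non-zero eigenvalues of $L$ have the form $1/(r+p_j)$, $j=1,\dots,\operatorname{rank}L$. For large $r$, $\omega\sim r^{-2}$, while the left side of \eqref{Ric} is $(\operatorname{rank}L-2)/r+O(r^{-2})$. The rank is therefore two, with $p_2=\bar p_1$. But then $\omega\propto|r+p_1|^{-2}$ and $\tr L=(\ln|r+p_1|^2)'$. The left side of \eqref{Ric} vanishes, contradicting $\omega\neq0$.
\end{proof}

\begin{lemma}\label{converse}
If $\bk$ is shearfree and $\bF$ is non-null, then $\bk$ is a WAND.
\end{lemma}

\begin{proof}
With $L=\theta\mathbb 1+A$, equation \eqref{Sachs} splits into
\[
 A'=-2\theta A,\qquad N(\theta'+\theta^2)=\omega^2,\qquad \mathcal R=(AA^T)^\circ .
\]
The tracefree part of \eqref{ij} becomes $4(H-\alpha^2)\mathcal R=0$. Suppose $\mathcal R\ne0$ on an open set. There $\omega\ne0$ and $H=\alpha^2$, and we may assume $\alpha\neq0$. By \eqref{Maxa}, equation \eqref{01} reads $N\phi=-\phi$, so $\phi=0$. Now \eqref{Ric} gives $(N-2)\theta=\mp2\sqrt2\,\omega$. Since $\omega'=-2\theta\omega$, it follows that $\theta'=-2\theta^2$. Hence $\omega^2=-N\theta^2$, which is impossible.
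\end{proof}

\subsection{Invertible optical matrix}

Now let $\bF$ be any aligned field, and let $\bk$ be a WAND with invertible $L$. Fix a ray through a point where $\bF$ is non-null. By \eqref{Sachs}, after a shift of $r$,
\[
 X\equiv L^{-1}=r\mathbb 1+\Sigma+W ,
\]
where $\Sigma$ is symmetric and tracefree, $W$ is antisymmetric, and both are constant along the ray. The optical constraint is equivalent to $\Sigma=0$. We shall expand in $1/r$, as was done for vacuum multiple WANDs in \cite{OPPasym}.

Write $F=X^{-T}BX^{-1}$. Since $A=-X^{-T}WX^{-1}$, the first equation in \eqref{Max} says $B'=2EW$. Thus $B=B_0+2\beta W$, with $B_0$ constant and $\beta'=E$. With $V=\det X$, the second equation becomes
\begin{equation}
 (V\beta')'+2V\omega^2\beta=V\langle A,X^{-T}B_0X^{-1}\rangle . \label{beta}
\end{equation}
Multiplying \eqref{ij} by $X$ on the left and by $X^T$ on the right gives
\begin{equation}
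 2H\mathbb 1-2Z(r\mathbb 1+\Sigma)=\phi XX^T+YB\gamma^{-1}B^TY^T,\qquad \gamma=X^TX,\quad Y=XX^{-T}. \label{master}
\end{equation}

Equations \eqref{beta} and \eqref{trace} are linear ODEs with rational coefficients. We can therefore continue $\beta$ and $H$ analytically to large positive $r$, passing through complex values if necessary, and \eqref{master} continues to hold. This does not require the spacetime itself to extend.

Infinity is a regular singular point of both ODEs. Hence $\beta$ and $H$ have convergent expansions in $1/r$, with coefficients polynomial in $\ln r$, that can be differentiated term by term. As $V\sim r^N$ and $A=O(r^{-2})$, $\beta$ tends to a constant, which we absorb into $B_0$. Then
\begin{equation}
 \beta=O(r^{-2}),\qquad E=O(r^{-3}),
\end{equation}
with an extra factor $\ln r$ if $N=3$.

We consider the two situations of Theorem~\ref{main}.
\begin{enumerate}[(A)]
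 \item $\bF=d(\alpha\bk)$. Here $B=2\alpha W$, so $B_0$ is a possibly complex multiple of $W$. By Lemma~\ref{normal}, $[\Sigma,W]=0$.
 \item $S$ is definite. After reversing $\bk$ if necessary, $r\mathbb 1+\Sigma=XSX^T$ is positive definite, and it remains so as $r$ grows. The continuation can then be made along the real axis, so $B_0$ is real.
\end{enumerate}

\begin{lemma}\label{Sigma}
In both situations, either $B_0=0$, or $N$ is even and $B_0=bI$ with $b\ne0$ and $I$ real, antisymmetric and orthogonal. Moreover $\Sigma=0$, except possibly in situation (B) with $N=4$.
\end{lemma}

\begin{proof}
Note that $XX^T=r^2\mathbb 1+2r\Sigma+O(1)$.

{\em Case $B_0=0$.} Here $\beta$ is a decaying solution of the homogeneous equation \eqref{beta}, and it is non-zero because $\bF$ is non-null. Thus $\beta\sim r^{1-N}$ and $\phi=cr^{-2N}(1+O(r^{-1}))$ with $c\ne0$. The last term of \eqref{master} is $O(r^{-2N})$. Suppose $\Sigma\ne0$. At leading order, the tracefree part of \eqref{master} gives $Z\simeq-r\phi$, and the trace then gives $2H\simeq-r^2\phi$. Differentiating the latter yields $Z\simeq\frac12(N-2)r\phi$, a contradiction.

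{\em Case $B_0\ne0$.} The coefficient of $H$ in \eqref{trace} is $(N-1)/r+O(r^{-2})$ and the source is $O(r^{-3})$. So $H=O(r^{-2}\ln r)$ and $Z=O(r^{-3}\ln r)$. The order $r^{-2}$ of \eqref{master} then gives $(B_0B_0^T)^\circ=0$. Since $B_0$ is a multiple of a real matrix, $B_0=bI$. In particular $N$ is even, so $N\ge4$. From the definition of $\phi$ and from \eqref{trace},
\[
 \phi\simeq-\frac{b^2}{2r^4},\qquad H\simeq-\frac{b^2}{4(N-3)r^2},\qquad Z\simeq\frac{(N-2)H}{r}.
\]
We also have $\gamma^{-1}=r^{-2}\mathbb 1-2r^{-3}\Sigma+O(r^{-4})$ and $Y=\mathbb 1+2W/r+O(r^{-2})$. The tracefree part of \eqref{master} at order $r^{-3}$ is therefore
\begin{equation}
 \frac{N-2}{2(N-3)}\Sigma=-\Sigma-2I\Sigma I^T,\qquad\text{i.e.}\qquad I\Sigma I^T=-\frac{3N-8}{4(N-3)}\Sigma . \label{res}
\end{equation}
In situation (A), $I\propto W$ commutes with $\Sigma$, so $\Sigma=0$. In situation (B), taking norms shows that $\Sigma=0$ or $3N-8=4(N-3)$, that is, $N=4$.
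\end{proof}

\begin{lemma}\label{W}
In both situations, $\Sigma=0$ implies $W^2\propto\mathbb 1$.
\end{lemma}

\begin{proof}
Now $\gamma=XX^T=r^2\mathbb 1-W^2$, and $Y$ is orthogonal and commutes with $W$. The tracefree part of \eqref{master} reduces to
\begin{equation}
 \phi\,(W^2)^\circ=(B\gamma^{-1}B^T)^\circ . \label{tf}
\end{equation}
Suppose $(W^2)^\circ\ne0$. We show first that $\beta\equiv0$.

Let $-l_j^2$ be the distinct non-zero eigenvalues of $W^2$, with multiplicities $2\nu_j$, and let $W_j$ be the corresponding blocks of $W$. Put $N_0=\dim\ker W$. Then $V=r^{N_0}\prod_j(r^2+l_j^2)^{\nu_j}$, $|F|^2=\tr(\gamma^{-1}B\gamma^{-1}B^T)$, and \eqref{beta} becomes
\begin{equation}
 (V\beta')'=-V\sum_j\frac{\langle W_j,B_0\rangle+4\nu_jl_j^2\beta}{(r^2+l_j^2)^2}. \label{beta2}
\end{equation}
The only finite singular points are $\pm il_j$ and, if $N_0>0$, the origin.

Let $t=r\mp il_j$. At $t=0$ the indices of \eqref{beta2} are $1$ and $-\nu_j$. There is a holomorphic particular solution, as one sees by subtracting from $\beta$ the constant that cancels the $j$th source term. So either $\beta$ is holomorphic at $t=0$, or $\beta\sim t^{-\nu_j}$. In the second case
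\[
 E^2\simeq\nu_j^2\beta^2/t^2,\qquad |F|^2\simeq-2\nu_j\beta^2/t^2,\qquad N\phi\simeq\nu_j(\nu_j+1)\beta^2/t^2 .
\]
The right side of \eqref{tf} is only $O(\beta^2/t)$, so this case is excluded.

At the origin, either $\beta$ is holomorphic or $E\sim r^{-N_0}$. In the second case $\beta=o(E)$.
\begin{itemize}
 \item If $B_0=0$, both $|F|^2$ and $B\gamma^{-1}B^T$ are $O(\beta^2)$. Then \eqref{tf} gives $E=O(\beta)$, so $\beta$ is holomorphic.
 \item If $B_0\ne0$, the same estimate gives $E^2=O(|r|^{-4}+|\beta|^2)$. By Lemma~\ref{Sigma}, $N$ and hence $N_0$ are even, so a singularity requires $N_0=2$. The indices are then $0$ and $-1$, and there are no logarithms because \eqref{beta2} is invariant under $r\to-r$. So $\beta$ has at most a simple pole.
\end{itemize}
Thus $\beta$ is single-valued, and $r\beta$ is entire and tends to zero at infinity. Hence $\beta\equiv0$.

Since $\bF$ is non-null, it follows that $B=bI\ne0$. The order $r^{-4}$ of \eqref{tf} gives $I(W^2)^\circ I^T=-\frac12(W^2)^\circ$. Taking norms, $(W^2)^\circ=0$, a contradiction.
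\end{proof}

If $\Sigma=0$ and $W^2=-l^2\mathbb 1$, then $S=r(r^2+l^2)^{-1}\mathbb 1$. Since $H\ne0$ on a dense set, the four lemmas give the following.

\begin{proposition}\label{shearfree}
Let assumptions \ref{a1}--\ref{a3} hold, with $\bF$ non-null.
\begin{enumerate}[(A)]
 \item If $\bF=d(\alpha\bk)$, then $\bk$ is a WAND iff it is shearfree.
 \item If $\bk$ is a WAND with definite $S$, and either $n\ne6$ or \eqref{OC} holds, then $\bk$ is shearfree.
\end{enumerate}
For the shearfree WANDs so obtained, $L=(r\mathbb 1+W)^{-1}$ with $W^2=-l^2\mathbb 1$.
\end{proposition}

\begin{remark}
If $\bF=d(\alpha\bk)$ is null and $\bk$ is a WAND, then $A=0$ and \eqref{ij} gives $HL^2=ZL$. The optical constraint therefore holds in this case too, and the results of \cite{SO} on the shearing and Kundt branches are valid without assuming it.
\end{remark}

\begin{remark}
Null fields cannot occur for a WAND with definite $S$. For such a field the Maxwell equations imply $(2S_{ij}-\delta_{ij}\tr S)F_{1j}=0$ \cite{DPPR}. The determinant of this matrix is rational in $r$ and behaves as $((2-N)/r)^N$, so it does not vanish identically.

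The principal null directions of rotating Kerr-NUT-(A)dS metrics \cite{CLP} are shearing WANDs that obey \eqref{OC} and have definite $S$ for $r\ne0$ \cite{PPO,SO}. For all $n\ge5$, then, no GKS transformation along them produces a solution with a non-zero aligned field, whatever the potential.
\end{remark}

\section{Twisting solutions}\label{s:twist}

\subsection{Adapted form of the fields}

Let $l\ne0$ in Proposition~\ref{shearfree}. Then $N=2m$ with $m\ge2$, and there is no CS term. We rescale $\bk$ by a function constant along the rays so that $l=1$, and put $\rho=r^2+1$. The usual NUT parameter is recovered by a constant rescaling of $\bk$ and $r$.

We work on the local space of rays $\mathcal M$, as in \cite{TC}. The covector $\bk$ descends to a contact form on $\mathcal M$. Let $\Omega=d\bk$, and let $\xi$ be the Reeb field, defined by $\bk(\xi)=1$ and $\Omega(\xi,\cdot)=0$. Forms annihilated by $\xi$ and $\partial_r$ are called {\em horizontal}. The screen metric is $\rho\bh$, where $\bh$ is a metric on $\ker\bk\subset T\mathcal M$, and we use $\bh$ to move horizontal indices. Hence
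\begin{equation}
 \bgb=\rho\bh+2\,\bk\,(dr+w-U\bk), \label{bgd}
\end{equation}
where the horizontal 1-form $w$ and the function $U$ may depend on $r$.

The formula $\Omega(\eta,\cdot)=2J\eta$ defines a complex structure $J$ on horizontal 1-forms. An $\bh$-orthonormal frame $e_i$ of $\ker\bk$ lifts to $\hat e_i=e_i-w_i\partial_r$, and we take $\bar\bn=\xi+U\partial_r$. The volume form is a constant multiple of $\rho^mdr\wedge\bk\wedge\Omega^m$.

We write $d_h$ for the horizontal differential at fixed $r$. Since $\ker\bk$ is a contact distribution, a function on $\mathcal M$ annihilated by $d_h$ is constant. For a horizontal 2-form $B$ and a horizontal 1-form $\eta$ on $\mathcal M$, define
\[
 (\dv B)\cdot\eta=\dv_{\mathcal M}(B^{ij}\eta_je_i)-\tfrac12B^{ij}(d\eta)_{ij},
\]
where $\dv_{\mathcal M}$ refers to $\bk\wedge\Omega^m$. Expanding $d(\bk\wedge\eta\wedge\Omega^{m-1})$ shows that $\dv\Omega=0$.

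An aligned 2-form can be written as $\bF=E(dr+w)\wedge\bk+p\wedge\bk+B$, with $p$ and $B$ horizontal. For either metric,
\[
 F^{ab}\eta_b\,\partial_a=\rho^{-2}B^{ij}\eta_j\hat e_i-\rho^{-1}(p\cdot\eta)\,\partial_r .
\]
Using $\eta_b\nabla_aF^{ab}=\nabla_a(F^{ab}\eta_b)-\frac12F^{ab}(d\eta)_{ab}$, we obtain
\begin{equation}
 \rho^m\eta_b\nabla_aF^{ab}=\Big[\rho^{m-2}\dv B-\big(\rho^{m-1}p+\rho^{m-2}B(w,\cdot)\big)'\Big]\cdot\eta . \label{divF}
\end{equation}

Split $B=\alpha\Omega+P$ with $\langle P,\Omega\rangle=0$. Equations \eqref{Max} say that $\alpha'=E$, $P'=0$ and $(\rho^m\alpha')'+4m\rho^{m-2}\alpha=0$. Therefore
\begin{equation}
 \alpha=\frac{r}{\rho^m}\Big(\alpha_0+\beta_0\int\frac{\rho^m}{r^2}\,dr\Big), \label{alpha}
\end{equation}
with $\alpha_0$ and $\beta_0$ functions on $\mathcal M$. This is rational in $r$ and bounded at infinity. The indices of its ODE at $r=\pm i$ are $1$ and $-m$. A real solution that is regular at one of these points is regular at both and vanishes there, so it is zero. Thus a non-zero real $\alpha$ has poles of order exactly $m$ at both points.

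The 2-form $\bF-d(\alpha\bk)$ is closed and annihilated by $\partial_r$, so it descends to $\mathcal M$. It equals $P+\psi\wedge\bk$ for a horizontal 1-form $\psi$, and $p=d_h\alpha-\alpha'w+\psi$. For the potential \eqref{pot}, $P=0=\psi$. By \eqref{divF}, the horizontal Maxwell equation is
\begin{equation}
 \Psi'=\rho^{m-2}(2Jd_h\alpha+\dv P)-\big(\rho^{m-1}(d_h\alpha+\psi)\big)',\qquad
 \Psi\equiv\rho^{m-2}\big[(2\alpha J-\rho\alpha')w+P(w,\cdot)\big]. \label{Maxi}
\end{equation}
Finally, Appendix~\ref{app:R0i} shows that the background equation $\bar R_{0i}=0$ reads
\begin{equation}
 \rho^2w''+\big[2(m-1)r+4J\big]\rho w'+\big[2(2m-1)(1-r^2)+4(m-2)rJ\big]w=0 . \label{R0i}
\end{equation}

\subsection{The Weyl type}

\begin{proposition}\label{Ia}
In the setting of this section $w=0$, and $\bgb$ is of type I(a) or more special.
\end{proposition}

\begin{proof}
Let $w_+$ be the part of $w$ on which $J=i$, so that $w=w_++\overline{w_+}$ for real $r$. It solves a Fuchsian equation with indices
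\[
 \{1,\,-m-1\}\ \text{ at } r=i,\qquad \{3,\,1-m\}\ \text{ at } r=-i,
\]
and it is $O(r^2)$ at infinity, where the two behaviours are $r^2$ and $r^{1-2m}$. Put $t=r\mp i$.

Suppose $\alpha\not\equiv0$ on the ray. Since $d_h\alpha=O(t^{-m})$, equation \eqref{Maxi} gives $\Psi=O(t^{-1})$. The operator acting on $w$ inside the square bracket of $\Psi$ is $2\alpha(J\pm im+O(t))$, and $J\pm im$ is invertible because $m\ge2$. As $\alpha\sim t^{-m}$, we get $w=O(t)$.

Suppose instead that $\alpha\equiv0$ on an open set of rays. Then $P\ne0$, and \eqref{ij} gives $PP^T\propto\mathbb 1$, so $P$ is invertible. Now $\Psi$ is a polynomial by \eqref{Maxi}, and $w=O(t^{2-m})$.

In both cases the negative index is excluded at both points. So $w_+$ is entire, with a zero at $i$ and a triple zero at $-i$. Being $O(r^2)$, it vanishes. These rays form a dense set, so $w=0$ everywhere.

With $w=0$ we have $[\bk,\bar\bn]=U'\bk$, $[\bk,\hat e_i]=0$ and $\bk([\bar\bn,\hat e_i])=0$. The Koszul formula then gives $\bar\nabla_{\bar\bn}\bk\propto\bk$. Hence $\bar R(\bk,\bar\bn)\bk\propto\bk$, and so $\bar C_{010i}=\bar R_{010i}=0$. Together with $\bar C_{0i0j}=0$, this is the type I(a) condition.
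\end{proof}

\subsection{The complete family of solutions}

We can now apply Taghavi-Chabert's theorem \cite{TC}, in the form stated in \cite[Section~3.2]{SO}. {\em An Einstein metric of even dimension $n>4$, with a twisting shearfree null geodesic congruence such that $\bar C_{0i0j}=0=\bar C_{010i}$, is locally a Taub-NUT metric.} In our normalization this means that $\xi=\partial_u$ and $\bk=du-2\mathbf Z$, that $\bh$ is an almost-K\"ahler Einstein metric on a $2m$-dimensional base with fundamental form $d\mathbf Z$ and scalar curvature $\tilde R$, and that $U=\mathcal H(r)$ with
\begin{equation}
 -2\mathcal H=\frac{r}{\rho^m}\Big[\mu_0+\frac1N\int\Big(2\Lambda-\frac{\tilde R}{\rho}\Big)\frac{\rho^{m+1}}{r^2}\,dr\Big]. \label{Hvac}
\end{equation}

\begin{proposition}\label{twisting}
Under the hypotheses of either part of Theorem~\ref{main}, the solutions with a twisting WAND $\bk$ are
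\begin{gather}
 \bg=\rho\bh+2\,\bk\,dr-2(\mathcal H+H)\bk^2,\qquad \bF=d(\alpha\bk)+P, \label{TN}\\
 2H=\frac{rQ}{\rho^m},\qquad Q'=-\frac{\rho^{m-1}}{r^2}\Big(2\alpha^2+\frac f2+\frac{\rho^2\alpha'^2}{N}\Big). \label{Q}
\end{gather}
Here $Q=Q(r)$, $\mathcal H$ is given by \eqref{Hvac}, and $\alpha$ by \eqref{alpha} with constant $\alpha_0,\beta_0$. The 2-form $P$ lives on the base, is closed and co-closed, and satisfies
\begin{equation}
 PP^T=f\,\mathbb 1\quad(f\text{ constant}),\qquad \langle P,\Omega\rangle=0,\qquad \alpha\,(P\Omega+\Omega P)=0 . \label{Pcond}
\end{equation}
In part (A), $P=0$. Conversely, all such data give solutions.
\end{proposition}

\begin{proof}
With $w=0$, equation \eqref{Maxi} becomes
\begin{equation}
 \rho\,(d_h\alpha)'+2\big[(m-1)r-J\big]d_h\alpha=\dv P-2(m-1)r\psi . \label{Maxi2}
\end{equation}
In part (A) the right side is zero. In part (B) we have $m\ge3$, and \eqref{alpha} gives $d_h\alpha=(1+ar^{-2})c+O(r^{-4})$, where $a=2m/(2m-3)$ and $c$ is an $r$-independent 1-form. The order $r^{-1}$ of \eqref{Maxi2} is $2(m-2)ac=0$, so $c=0$. The left side of \eqref{Maxi2} then decays, which forces $\psi=0=\dv P$.

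In both parts, the $J=i$ component of $d_h\alpha$ is thus proportional to $(r-i)^{2-m}(r+i)^{-m}$. It also solves the ODE of $\alpha$, whose indices at $r=i$ are $1$ and $-m$. Since $m\ge2$, it vanishes. So $\alpha_0$ and $\beta_0$ are constant. The form $P$ is closed and horizontal, hence it descends to the base, where it is co-closed.

The tracefree part of \eqref{ij} says that $(\alpha\Omega+P)(\alpha\Omega+P)^T\propto\mathbb 1$ for all $r$. A non-zero $\alpha$ is not constant in $r$, and $\tr(P\Omega)=0$. This gives \eqref{Pcond} with $f$ a function. Where $f\neq0$, the Hodge dual of $P$ is a constant multiple of $f^{1-m/2}P^{\wedge(m-1)}$. For $m\ge3$, closure and co-closure then give $df=0$; this step is borrowed from \cite{OPZ}.

Equation \eqref{trace} integrates to \eqref{Q}, up to an additive function $\mu$ on $\mathcal M$ in $Q$. Since $p=0$, the Einstein equations require $R_{1i}=0$. By \cite[Appendix~B.1]{SO}, the components $R_{00}$, $R_{0i}$, $R_{1i}$ and $R_{11}$ vanish for every $H=H(r)$. Only the terms of the GKS formula \cite[Appendix~A]{SO} with transverse derivatives of $H$ therefore survive:
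\[
 R_{1i}=-\delta_iH'+2L_{ij}\delta_jH-\tr L\,\delta_iH=\frac{(r^2-1)\delta_{ij}+2r\rho A_{ij}}{2\rho^{m+1}}\,\delta_j\mu ,
\]
where $\delta_j$ is the derivative along $\mathbf m_{(j)}$. The matrix on the right is invertible, so $\mu$ is constant.

Conversely, the given fields satisfy \eqref{Max}, \eqref{Maxi} and \eqref{ij} by construction, and the four Ricci components just listed vanish as required. The remaining Maxwell equation holds because $F^{ab}\nabla_br=E\xi^a$ is divergence-free. Equation \eqref{01} follows from Remark~\ref{bianchi}.
\end{proof}

\begin{remark}
If both $\alpha$ and $P$ are non-zero, \eqref{Pcond} provides two anticommuting complex structures, so $n\equiv2\pmod4$. Any hyperk\"ahler base gives an example, with $P$ a multiple of a second K\"ahler form. For $\alpha=0$ one can instead take a product of two K\"ahler-Einstein spaces of equal dimension and Einstein constant, with $P$ proportional to the difference of their K\"ahler forms.
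\end{remark}

\section{Twistfree solutions}\label{s:RT}

If $l=0$ in Proposition~\ref{shearfree}, then $L=r^{-1}\mathbb 1$ and $\bg$ belongs to the Robinson-Trautman class. The Einstein-Maxwell(-CS) solutions of this class with an aligned field were determined in \cite{OPZ}. If $n\ne6$, or if $F=0$ (as happens for the potential \eqref{pot}), they are
\begin{equation}
\begin{gathered}
 \bg=r^2\bh+2\,du\,dr-\Big(K-\frac{2\Lambda r^2}{N(N+1)}-\frac{\mu_0}{r^{N-1}}+2H\Big)du^2,\qquad \bF=\frac{e}{r^N}\,dr\wedge du+P,\\
 2H=\frac{e^2}{N(N-1)r^{2N-2}}-\frac{f}{2(N-3)r^2}.
\end{gathered}\label{RT}
\end{equation}
Here $K$, $\mu_0$, $e$ and $f$ are constants, $\bh$ is Einstein with scalar curvature $N(N-1)K$, and $P$ is a closed and co-closed 2-form on the base with $PP^T=f\mathbb 1$. For odd $n$, $P=0$ and the term in $f$ is absent. The case $P=0$ goes back to \cite{Tangherlini,GW}.

These metrics are GKS transforms of the vacua with $e=0=f$, along the shearfree WAND $\bk=du$. Together with Propositions~\ref{shearfree} and \ref{twisting}, this completes the proof of Theorem~\ref{main}.

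\section{Shearing examples}\label{s:ex}

In this section $\Lambda=0=\chi$. Consider fields invariant under a Heisenberg group,
\begin{equation}
\begin{gathered}
 \bg=2\,\bk\,dr+\gamma_{ij}(r)dx^idx^j-2H(r)\bk^2,\qquad \bk=du+\tfrac12\Omega_{ij}x^idx^j,\\
 \bF=E(r)\,dr\wedge\bk+\tfrac12B_{ij}(r)\,dx^i\wedge dx^j,
\end{gathered}\label{hom}
\end{equation}
with $\Omega_{ij}$ constant and $\bgb=\bg|_{H=0}$. Appendix~\ref{app:hom} shows that $\bgb$ is Ricci-flat iff $(\tr L)'+\tr L^2=0$. It also shows that, if in addition $\tr L\ne0$, the field equations reduce to \eqref{Max} and \eqref{ij}. Below, $V=\sqrt{\det\gamma}$, so that $Z=(VH)'/V$.

\subsection{Aligned potential without a WAND ($n\ge5$)}

Let $\nu=n-4$, $e=\big(2+\sqrt{3+8/\nu}\,\big)^{-1}$ and $q=-2e/\nu$. For $r>0$ take
\begin{equation}
\begin{gathered}
 \bg=2\,\bk\,dr+r(dx^2+dy^2)+r^{2q}\sum_{a=1}^{\nu}dz_a^2-2r^{2e}\bk^2,\\
 \bk=du+\tfrac e2(x\,dy-y\,dx),\qquad \mathbf A=r^e\bk .
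\end{gathered}
\end{equation}
The eigenvalues of $L$ are $(1\pm ie)/(2r)$ and $q/r$. Hence $V=r^{1-2e}$, $\tr L=(1-2e)/r\neq0$ and $\omega^2=e^2/(2r^2)$.

The condition for $\bgb$ to be Ricci-flat is $(8/\nu-1)e^2+4e=1$, which holds by the choice of $e$. The function $\alpha=r^e$ solves \eqref{Maxa} and gives $\phi=0$. On a block of $L$ with eigenvalue $s+ia$, \eqref{Sachs} turns \eqref{ij} into
\[
 -2(VHs)'/V+4Ha^2=4\alpha^2a^2+\phi .
\]
This holds because $VHs$ is constant and $H=\alpha^2$.

The field is non-null, and $\bk$ is geodesic, expanding, twisting and shearing. It is not a WAND, since $\mathcal R$ has the eigenvalue $q(1-q)/r^2\ne0$. Shear and twist can thus coexist with the ansatz \eqref{GKS}, \eqref{pot} in every dimension, odd ones included. In four dimensions, shearing non-WAND transformations are known in vacuum \cite{GP} and, without twist, in the electrovacuum case \cite{Kupeli}.

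\subsection{A shearing WAND for $n=6$}

The exception $N=4$ in \eqref{res} is realized. For constants $b\neq0$, $c$ and $l$, put $\rho_\pm=(r\pm c)^2+l^2$ and
\begin{equation}
\begin{gathered}
 \bg=2\,\bk\,dr+\rho_+(dx_1^2+dx_2^2)+\rho_-(dy_1^2+dy_2^2)+\frac{b^2(r^2-c^2-l^2)}{2\rho_+\rho_-}\,\bk^2,\\
 \bk=du+l(x_1dx_2-x_2dx_1+y_1dy_2-y_2dy_1),\qquad \bF=b\,(dx_1\wedge dy_1-dx_2\wedge dy_2).
\end{gathered}
\end{equation}
The matrix $L$ is normal, with the four eigenvalues $1/(r\pm c\pm il)$, and $L'=-L^2$. So $\bgb$ is Ricci-flat, $\bk$ is a WAND, and $S$ is definite for $r>|c|$.

Since $E=0=\langle A,F\rangle$ and $B$ is constant, \eqref{Max} holds. Moreover $V=\rho_+\rho_-$, $FF^T=(b^2/V)\mathbb 1$, $\phi=-b^2/(2V)$ and $Z=-b^2r/(2V)$. On the two blocks, \eqref{ij} reads
\[
 \frac{b^2}{2V}\,\frac{c^2+l^2-r^2+2r(r\pm c)}{\rho_\pm}=\frac{b^2}{2V},
\]
which is an identity.

For $c\ne0$, $\bk$ is shearing and violates \eqref{OC}, and it is also twisting if $l\ne0$. For $c=0$ one recovers a subcase of the example in \cite[Appendix~B.4]{SO}. For $l=0$ the background is flat.

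\begin{remark}
Definiteness cannot simply be dropped from part (B) either. The Reissner-Nordstr\"om solution with equal electric and magnetic charges has $F_{ab}F^{ab}=0$. Its product with $\mathbb R^{n-4}$ is therefore a solution. It is a GKS transform of a Schwarzschild black brane, and its non-null field is aligned with a shearing WAND for which $L=\mathrm{diag}(r^{-1},r^{-1},0,\dots,0)$.
\end{remark}

\appendix

\section{The Ricci component $\bar R_{0i}$}\label{app:R0i}

All operations here refer to the metric \eqref{bgd}. Let $v=v^i\hat e_i$ with $r$-independent $v^i$, and put
\[
 \mathcal S=\tfrac12\mathcal L_{\bk}\bgb=r\bh+\bk\,w'-U'\bk^2 .
\]
Since $\nabla_ak_b=\mathcal S_{ab}+\frac12\Omega_{ab}$, the Ricci identity gives
\begin{equation}
 \bar R_{ab}v^ak^b=\dv(\mathcal Sv)-\tfrac12\mathcal S^{ab}(\mathcal L_v\bgb)_{ab}+\tfrac12v^a\nabla^b\Omega_{ab}-v(\dv\bk). \label{A1}
\end{equation}
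We have $\mathcal Sv=(r/\rho)v+\frac12w'(v)\bk$ and $\dv\bk=2mr/\rho$. On functions of $r$, $v$ acts as $-w(v)\partial_r$. From $[v,\bk]=w'(v)\bk$ and $d\bk=\Omega$,
\[
 (\mathcal L_v\bgb)(\bk,\bk)=0,\qquad (\mathcal L_v\bgb)(\bk,\bar\bn)=-w'(v),\qquad (\mathcal L_v\bgb)(\bk,\hat e_i)=\Omega(v,e_i).
\]
The screen trace of $\mathcal L_v\bgb$ is thus $2\dv v+2w'(v)$. The terms of \eqref{A1} are
\begin{align*}
 \dv(\mathcal Sv)&=(r/\rho)\dv v+\big[\tfrac12\rho^{-m}(\rho^mw')'-(r/\rho)'w\big](v),\\
 -\tfrac12\mathcal S^{ab}(\mathcal L_v\bgb)_{ab}&=-(r/\rho)\dv v+\big[\rho^{-1}Jw'-(r/\rho)w'\big](v),\\
 \tfrac12v^a\nabla^b\Omega_{ab}&=\big[\rho^{1-m}(\rho^{m-2}Jw)'\big](v),\\
 -v(\dv\bk)&=2m(r/\rho)'\,w(v).
\end{align*}
The third line is \eqref{divF} applied to $\Omega$, with $v_a=\rho\eta_a$. Adding the four lines and multiplying by $2\rho^2$ gives the left side of \eqref{R0i}.

\section{Field equations for the homogeneous ansatz}\label{app:hom}

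The Ricci tensors of $\bg$ and $\bgb$ in \eqref{hom} have components depending only on $r$ in the coframe $(dr,\bk,dx^i)$. The map $(u,x)\mapsto(\lambda^2u,\lambda x)$ multiplies $\bgb$ by $\lambda^2$, so it preserves the Ricci tensor of $\bgb$. That tensor is therefore proportional to $dr^2$. Its only component is $\bar R_{00}=-(\tr L)'-\tr L^2$.

Assume $\bar R_{00}=0$, so that also $R_{00}=0$. The reflection $x\mapsto-x$ preserves $\bg$ and $\bF$. By homogeneity, the $(0i)$ and $(1i)$ Einstein equations and the screen components of the Maxwell equation hold identically. The $dr$ component of the Maxwell equation holds because $F^{ab}\nabla_br\,\partial_a=E\,\partial_u$ is divergence-free. The first equation in \eqref{Max} is $B'=E\Omega$, which is equivalent to $d\bF=0$.

For the Killing field $\xi=\partial_u=\bn-H\bk$, the vector $\nabla^a\xi^b\nabla_br$ is invariant under these symmetries and tangent to the level sets of $r$. It is thus a function of $r$ times $\partial_u$, and is divergence-free. Hence $R_{ab}\xi^a\nabla^br=0$. Since $\nabla r=\bn+H\bk$, this says $R_{11}=H^2R_{00}=0$, as the Einstein equations require. Only \eqref{Max}, \eqref{ij} and \eqref{01} remain, and the last follows from Remark~\ref{bianchi}.

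\end{document}
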